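\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\fun}{\mathsf{fun}}
\newcommand{\App}{\mathcal{A}}
\newcommand{\Abs}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pair}[2]{\langle #1,#2\rangle}
\newcommand{\Int}[1]{\llbracket #1\rrbracket}
\newcommand{\Der}[2]{\mathsf{D}\,#1\cdot #2}
\newcommand{\dsub}[3]{\tfrac{\partial #1}{\partial #2}\cdot #3}

\title{Why are Linear Reflexive Objects Sound Models\\
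of the Differential $\lambda$-Calculus?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manzonetto proved that every \emph{linear reflexive object} in a
\emph{Cartesian closed differential category} is a sound model of the untyped
differential $\lambda$-calculus. We give a short proof of this theorem from the
axioms, with the same hypotheses and the same interpretation of terms.

The idea is to differentiate along an arbitrary \emph{vector field} rather than
in the last variable of a context. Such derivatives pass under binders, and they
satisfy the very equations that define differential substitution. No exchange of
variables is needed, and second derivatives occur in a single three-line
calculation.
\end{abstract}

\tableofcontents

\section*{Introduction}

A reflexive object in a Cartesian closed category validates $\beta$-conversion
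because substitution of terms is interpreted by composition of morphisms
\cite[\S5.5]{Bar84}. This paper concerns the corresponding fact for
differentiation.

\medskip
\noindent{\bf The differential lambda calculus} of Ehrhard and Regnier
\cite{ER03} adds finite sums and a \emph{linear application} $\Der st$ to the
$\lambda$-calculus. A linear application is computed by the \emph{differential
substitution} $\dsub sxt$, which sums over the ways of giving one copy of $t$ to
an occurrence of $x$ in $s$.

\medskip
\noindent{\bf Categorical models.}
Blute, Cockett and Seely \cite{BCS09} axiomatized categories with a derivative
operator. Bucciarelli, Ehrhard and Manzonetto \cite{BEM10} added a compatibility
with currying and obtained models of the simply typed calculus. For the untyped
calculus, Manzonetto \cite[Thm.~4.11]{Man10} proved the following
\emph{soundness theorem}: the equations valid in a linear reflexive object of
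such a category form a differential $\lambda$-theory.

That proof interprets differential substitution by an operator $f\star b$, the
derivative of $f$ in its \emph{last} variable in the direction $b$. Under a
binder the variable of interest is no longer the last one, so it has to be moved
by an exchange morphism. The same happens in a linear application, whose
interpretation hides a binder, and there the exchanges must be carried through
second derivatives. The resulting calculations fill a technical appendix.

\medskip
\noindent{\bf Vector fields.}
We prove a more general substitution theorem whose induction is easier. Let an
environment $\rho$ assign a morphism $X\to U$ to each variable, let $\xi:X\to X$
be any morphism, and write $\partial_\xi$ for the derivative in the direction
$\xi$. Then the equation
\[
  \partial_\xi\Int S_\rho=\Int{\dsub SxT}_\rho
\]
\emph{holds for all terms $S$ as soon as it holds for variables}
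(Theorem~\ref{thm:diff}). To pass under a binder one extends $\xi$ by $0$.
Application is handled by the chain rule, and linear application by the formula
for commuting two directional derivatives. That formula also gives the symmetry
of iterated linear applications. The proof of soundness uses no earlier result
on differential categories.

\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:syntax} fix the notation and the syntax.
Section~\ref{sec:fields} recalls the categorical axioms and derives the rules for
vector fields. Section~\ref{sec:models} proves soundness.
Section~\ref{sec:discussion} compares the argument with earlier work.

\section{Preliminaries}\label{sec:prelim}

In a Cartesian closed category we write $\pi_1,\pi_2$ for the projections,
$\Pair fg$ for pairing, and $f\times g$ for $\Pair{f\circ\pi_1}{g\circ\pi_2}$.
Currying is a bijection $\Lambda$ from the morphisms $X\times A\to B$ to the
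morphisms $X\to[A\Rightarrow B]$. Its inverse is
$\Lambda^-(g)=\ev\circ(g\times\Id)$, and it satisfies
\begin{equation}
  \Lambda(f)\circ h=\Lambda(f\circ(h\times\Id)).\tag{Curry}
\end{equation}
Finite sums always include the empty sum $0$.

\section{The Differential Lambda Calculus}\label{sec:syntax}

The definitions in this section are those of \cite[\S2]{Man10}.

\subsection{Terms and Substitutions}

\emph{Simple terms} $s,t,u$ and \emph{differential $\lambda$-terms} $S,T,V$ are
given by
\[
  s,t,u::=x\mid\lambda x.s\mid sT\mid\Der st,\qquad\qquad
  S,T,V::=0\mid s\mid s+T.
\]
Terms are identified up to $\alpha$-conversion, the commutative monoid laws for
$+$ and $0$, and the \emph{permutative equality}, which is generated by
$\Der{(\Der st)}u=\Der{(\Der su)}t$. The set of free variables of $S$ is
$\FV(S)$. The constructors are extended to finite sums by the abbreviations
\begin{equation}\label{eq:sugar}
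  \textstyle
  \lambda x.\sum_i s_i=\sum_i\lambda x.s_i,\quad\
  (\sum_i s_i)T=\sum_i s_iT,\quad\
  \Der{(\sum_i s_i)}{(\sum_j t_j)}=\sum_{i,j}\Der{s_i}{t_j}.
\end{equation}

\begin{definition}\label{def:subst}
The \emph{classic substitution} $S\{T/x\}$ and the \emph{differential
substitution} $\dsub SxT$ preserve finite sums in $S$. On simple terms they are
defined as follows, where $y\neq x$ and the bound variable $z$ is chosen outside
$\{x\}\cup\FV(T)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
  S & S\{T/x\} & \dsub SxT\\ \hline
  x & T & T\\
  y & y & 0\\
  \lambda z.s & \lambda z.s\{T/x\} & \lambda z.\dsub sxT\\
  sV & (s\{T/x\})(V\{T/x\}) & (\dsub sxT)V+\big(\Der s{(\dsub VxT)}\big)V\\
  \Der su & \Der{(s\{T/x\})}{(u\{T/x\})}
          & \Der{(\dsub sxT)}u+\Der s{(\dsub uxT)}
\end{array}
\]
\end{definition}

Iterating the last row gives the clauses for
$\mathsf D^n s\cdot(u_1,\ldots,u_n)$ used in \cite{Man10}.

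\subsection{Differential Lambda Theories}

\begin{definition}
A \emph{differential $\lambda$-theory} is an equivalence relation on terms that
is compatible with sums, abstraction, application and linear application (read
through (\ref{eq:sugar})), and contains the equations
\[
  (\beta)\ \ (\lambda x.s)T=s\{T/x\},\qquad
  (\beta_D)\ \ \Der{(\lambda x.s)}t=\lambda x.\dsub sxt\quad(x\notin\FV(t)).
\]
It is \emph{extensional} if it also contains $(\eta)$: $\lambda x.sx=s$ for
$x\notin\FV(s)$.
\end{definition}

The side condition of $(\beta_D)$ is the usual convention on bound variables.

\section{A Calculus of Vector Fields}\label{sec:fields}

\subsection{Cartesian Closed Differential Categories}

A category with finite products is \emph{Cartesian left-additive} if its homsets
are commutative monoids, precomposition preserves finite sums, and finite sums of
morphisms into a product are computed componentwise.

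\begin{definition}[\cite{BCS09,BEM10,Man10}]
A \emph{Cartesian closed differential category} is a Cartesian closed, Cartesian
left-additive category in which $\Lambda$ preserves finite sums and each
$f:A\to B$ has a \emph{derivative} $D(f):A\times A\to B$, such that:
\begin{enumerate}[\qquad D1.]
\item $D(f)$ preserves finite sums in $f$;
\item $D(f)\circ\Pair hk$ preserves finite sums in $h$;
\item $D(\Id)=\pi_1$ and $D(\pi_i)=\pi_i\circ\pi_1$;
\item $D(\Pair fg)=\Pair{D(f)}{D(g)}$;
\item $D(f\circ g)=D(f)\circ\Pair{D(g)}{g\circ\pi_2}$;
\item $D(D(f))\circ\Pair{\Pair g0}{\Pair hk}=D(f)\circ\Pair gk$;
\item $D(D(f))\circ\Pair{\Pair 0h}{\Pair gk}=D(D(f))\circ\Pair{\Pair 0g}{\Pair hk}$;
\end{enumerate}
and, for every $f:X\times A\to B$,
\begin{equation}
  D(\Lambda(f))=\Lambda\big(D(f)\circ\Pair{\pi_1\times0}{\pi_2\times\Id}\big).
  \tag{D-curry}
\end{equation}
A morphism $\ell$ is \emph{linear} if $D(\ell)=\ell\circ\pi_1$.
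\end{definition}

We work in such a category from now on. If $\ell$ is linear then
$\ell\circ f=D(\ell)\circ\Pair f0$, so $\ell\circ f$ preserves finite sums in $f$
by D2.

\subsection{Directional Derivatives}

\begin{definition}
A \emph{vector field} on $X$ is a morphism $\xi:X\to X$. The \emph{derivative of
$f:X\to B$ along $\xi$} is
$\partial_\xi f=D(f)\circ\Pair\xi\Id:X\to B$.
\end{definition}

By D1 and D2, $\partial_\xi f$ preserves finite sums in $f$ and in $\xi$.
Precomposing D3, D4 and D5 with $\Pair\xi\Id$ gives
\begin{gather}
  \partial_\xi\Id=\xi,\qquad \partial_\xi\pi_i=\pi_i\circ\xi,\qquad
  \partial_\xi\Pair fg=\Pair{\partial_\xi f}{\partial_\xi g},\tag{prod}\\
  \partial_\xi(f\circ g)=D(f)\circ\Pair{\partial_\xi g}{g}.\tag{chain}
\end{gather}
In particular $\partial_\xi(\ell\circ g)=\ell\circ\partial_\xi g$ when $\ell$ is
linear. The next lemma is our only use of D6 and D7.

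\begin{lemma}[Schwarz lemma]\label{lem:schwarz}
Let $\zeta,\theta$ be vector fields on $X$ with $\partial_\theta\zeta=0$. Then,
for all $f:X\to B$,
\[
  \partial_\zeta\partial_\theta f
  =\partial_\theta\partial_\zeta f+\partial_{(\partial_\zeta\theta)}f.
\]
\end{lemma}

\begin{proof}
Put $H(\zeta,\theta)=D(D(f))\circ\Pair{\Pair0\zeta}{\Pair\theta\Id}$. For any two
vector fields,
\begin{align*}
  \partial_\zeta\partial_\theta f
  &=D(D(f))\circ\Pair{\Pair{\partial_\zeta\theta}{\zeta}}{\Pair\theta\Id}
    &&\text{by (chain), (prod)}\\
  &=H(\zeta,\theta)+D(D(f))\circ\Pair{\Pair{\partial_\zeta\theta}0}{\Pair\theta\Id}
    &&\text{by D2}\\
  &=H(\zeta,\theta)+\partial_{(\partial_\zeta\theta)}f
    &&\text{by D6.}
\end{align*}
With the roles reversed and $\partial_\theta\zeta=0$, this reads
$\partial_\theta\partial_\zeta f=H(\theta,\zeta)$. By D7,
$H(\theta,\zeta)=H(\zeta,\theta)$.
\end{proof}

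\subsection{Derivatives on a Product}

\begin{notation}
For $\xi:X\to X$ and $b:X\to A$, let $\partial_{\xi,b}$ be the derivative along
the vector field $\Pair\xi b\circ\pi_1$ on $X\times A$. We put
$f\star b=\partial_{0,b}f$.
\end{notation}

Thus $f\star b=D(f)\circ\Pair{\Pair0{b\circ\pi_1}}\Id$ is the operator of
\cite{BEM10,Man10}. It preserves finite sums in $f$ and in $b$, and
$\partial_{\xi,b}f=\partial_{\xi,0}f+f\star b$. By (prod),
$\partial_{\xi,b}\pi_1=\xi\circ\pi_1$ and $\partial_{\xi,b}\pi_2=b\circ\pi_1$.

\begin{lemma}\label{lem:rules}
Let $f:X\times A\to B$, $g:X\to B$, $\xi:X\to X$, $b,c:X\to A$ and $h:Y\to X$.
Then:
\begin{enumerate}[(i)]
\item $\partial_{\xi,b}(g\circ\pi_1)=(\partial_\xi g)\circ\pi_1$,
\item $\partial_\xi(f\circ\Pair\Id b)
       =(\partial_{\xi,0}f+f\star\partial_\xi b)\circ\Pair\Id b$,
\item $(f\star b)\circ(h\times\Id)=(f\circ(h\times\Id))\star(b\circ h)$,
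\item $\partial_{\xi,c}(f\star b)=(\partial_{\xi,c}f)\star b+f\star\partial_\xi b$,
\item $\partial_\xi\Lambda(f)=\Lambda(\partial_{\xi,0}f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (chain), both sides are $D(g)\circ\Pair{\xi\circ\pi_1}{\pi_1}$.

(ii) The sum on the right is $\partial_{\xi,\partial_\xi b}f$. By (chain) and
(prod), both sides are
$D(f)\circ\Pair{\Pair\xi{\partial_\xi b}}{\Pair\Id b}$.

(iii) By (prod) and (i),
$\partial_{0,b\circ h}(h\times\Id)=\Pair0{b\circ h\circ\pi_1}$. So by (chain)
both sides are $D(f)\circ\Pair{\Pair0{b\circ h\circ\pi_1}}{h\times\Id}$.

(iv) Take $\zeta=\Pair\xi c\circ\pi_1$ and $\theta=\Pair0b\circ\pi_1$. By (i),
$\partial_\theta\zeta=(\partial_0\Pair\xi c)\circ\pi_1=0$ and
$\partial_\zeta\theta=\Pair0{\partial_\xi b}\circ\pi_1$. Apply
Lemma~\ref{lem:schwarz}.

(v) Precompose (D-curry) with $\Pair\xi\Id$, and use (Curry) together with
\[
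  \Pair{\pi_1\times0}{\pi_2\times\Id}\circ(\Pair\xi\Id\times\Id)
  =\Pair{\Pair\xi0\circ\pi_1}\Id.\qedhere
\]
\end{proof}

\section{Categorical Models and Their Soundness}\label{sec:models}

\subsection{Linear Reflexive Objects}

\begin{definition}
A \emph{reflexive object} $\cU=(U,\App,\Abs)$ consists of morphisms
$\App:U\to[U\Rightarrow U]$ and $\Abs:[U\Rightarrow U]\to U$ with
$\App\circ\Abs=\Id$. It is \emph{linear} if $\App$ and $\Abs$ are linear, and
\emph{extensional} if $\Abs\circ\App=\Id$.
\end{definition}

\begin{convention}
Throughout this section $\cU$ is a linear reflexive object. For
$f:X\times U\to U$ and $a,b:X\to U$ we put
\begin{align*}
  \lam(f)&=\Abs\circ\Lambda(f), & a\bullet b&=\fun(a)\circ\Pair\Id b,\\
  \fun(a)&=\Lambda^-(\App\circ a), & a\diamond b&=\lam(\fun(a)\star b).
\end{align*}
The operations $\bullet$ and $\diamond$ will interpret application and linear
application.
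\end{convention}

\begin{lemma}\label{lem:lamfun}
We have $\fun(\lam(f))=f$. The maps $\lam$ and $\fun$ preserve finite sums, and
for all $h:Y\to X$ and $\xi:X\to X$,
\begin{align*}
  \lam(f)\circ h&=\lam(f\circ(h\times\Id)), &
  \partial_\xi\lam(f)&=\lam(\partial_{\xi,0}f),\\
  \fun(a\circ h)&=\fun(a)\circ(h\times\Id), &
  \fun(\partial_\xi a)&=\partial_{\xi,0}\fun(a).
\end{align*}
\end{lemma}

\begin{proof}
The first equation follows from $\App\circ\Abs=\Id$. The bijection $\Lambda$
commutes with finite sums, with precomposition by (Curry), and with derivatives
by Lemma~\ref{lem:rules}(v). Hence so does its inverse $\Lambda^-$.
Postcomposition with a linear morphism, such as $\Abs$ or $\App$, also commutes
with all three.
\end{proof}

Consequently $a\bullet b$ preserves finite sums in $a$, and $a\diamond b$
preserves them in each argument. Items (ii) and (iii) below are the last two
rows of Definition~\ref{def:subst}, read in the model.

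\begin{proposition}\label{prop:ops}
For all $a,b,c:X\to U$, $h:Y\to X$ and $\xi:X\to X$:
\begin{enumerate}[(i)]
\item $(a\bullet b)\circ h=(a\circ h)\bullet(b\circ h)$ and
      $(a\diamond b)\circ h=(a\circ h)\diamond(b\circ h)$,
\item $\partial_\xi(a\bullet b)=(\partial_\xi a)\bullet b+(a\diamond\partial_\xi b)\bullet b$,
\item $\partial_\xi(a\diamond b)=(\partial_\xi a)\diamond b+a\diamond\partial_\xi b$,
\item $(a\diamond b)\diamond c=(a\diamond c)\diamond b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f=\fun(a)$. By Lemma~\ref{lem:lamfun},
\[
  \fun(a\circ h)=f\circ(h\times\Id),\qquad
  \fun(\partial_\xi a)=\partial_{\xi,0}f,\qquad
  \fun(a\diamond b)=f\star b.
\]
With these three equations, each item reduces to Lemma~\ref{lem:rules}.

(i) We have $(a\bullet b)\circ h=f\circ(h\times\Id)\circ\Pair\Id{b\circ h}$. By
Lemma~\ref{lem:rules}(iii),
$(a\diamond b)\circ h=\lam((f\star b)\circ(h\times\Id))
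 =\lam((f\circ(h\times\Id))\star(b\circ h))$.

(ii) This is Lemma~\ref{lem:rules}(ii).

(iii) By Lemma~\ref{lem:rules}(iv) with $c=0$,
$\partial_\xi(a\diamond b)=\lam(\partial_{\xi,0}(f\star b))
 =\lam((\partial_{\xi,0}f)\star b+f\star\partial_\xi b)$.

(iv) By Lemma~\ref{lem:rules}(iv) with $\xi=0$,
$(f\star b)\star c=(f\star c)\star b$. Apply $\lam$.
\end{proof}

\subsection{Interpreting Terms in Environments}

An \emph{environment on $X$} is a map $\rho$ from variables to morphisms
$X\to U$. We write $\rho[x:=b]$ for $\rho$ with its value at $x$ changed to $b$.
We write $\rho^z$ for the environment on $X\times U$ with $\rho^z(z)=\pi_2$ and
$\rho^z(y)=\rho(y)\circ\pi_1$ for $y\neq z$.

\begin{definition}\label{def:int}
The \emph{interpretation} $\Int S_\rho:X\to U$ is defined by
\begin{align*}
  \Int x_\rho&=\rho(x), &
  \Int{sT}_\rho&=\Int s_\rho\bullet\Int T_\rho, &
  \Int 0_\rho&=0,\\
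  \Int{\lambda z.s}_\rho&=\lam(\Int s_{\rho^z}), &
  \Int{\Der st}_\rho&=\Int s_\rho\diamond\Int t_\rho, &
  \Int{s+T}_\rho&=\Int s_\rho+\Int T_\rho.
\end{align*}
\end{definition}

This respects the identifications on terms. A bound occurrence is sent to a
projection that depends only on the position of its binder, the homsets are
commutative monoids, and the permutative equality is
Proposition~\ref{prop:ops}(iv). Since $\lam$, $\bullet$ and $\diamond$ preserve
sums as in (\ref{eq:sugar}), \emph{the clauses remain true when $s$ and $t$ are
replaced by arbitrary terms}. We use this without further mention.

To recover the interpretation of \cite[Def.~4.5]{Man10}, let
$\vec x=x_1,\ldots,x_n$ be distinct variables that include $\FV(S)$. Let
$U^{\vec x}=(\cdots(1\times U)\times\cdots)\times U$, with $n$ copies of $U$, and
let $\rho_{\vec x}$ send $x_i$ to the $i$-th projection $U^{\vec x}\to U$ and all
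other variables to $0$. Put $\Int S_{\vec x}=\Int S_{\rho_{\vec x}}$. As
$(\rho_{\vec x})^z=\rho_{\vec x,z}$ for $z$ not in $\vec x$, we get
\begin{gather*}
  \Int{\lambda z.s}_{\vec x}=\Abs\circ\Lambda(\Int s_{\vec x,z}),\qquad
  \Int{sT}_{\vec x}=\ev\circ\Pair{\App\circ\Int s_{\vec x}}{\Int T_{\vec x}},\\
  \Int{\Der st}_{\vec x}
  =\Abs\circ\Lambda\big(\Lambda^-(\App\circ\Int s_{\vec x})\star\Int t_{\vec x}\big),
\end{gather*}
which are the clauses given there. The \emph{theory of $\cU$} is
\[
  \Th(\cU)=\{\,S=T\mid\Int S_{\vec x}=\Int T_{\vec x}
  \text{ for some $\vec x$ that includes }\FV(S)\cup\FV(T)\,\}.
\]

\subsection{Soundness}

The first two inductions are those of the ordinary $\lambda$-calculus.

\begin{lemma}\label{lem:classic}
Let $\rho$ be an environment on $X$.
\begin{enumerate}[(i)]
\item If $h:Y\to X$ and $\sigma$ is an environment on $Y$ with
  $\sigma(y)=\rho(y)\circ h$ for all $y\in\FV(S)$, then
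  $\Int S_\sigma=\Int S_\rho\circ h$. In particular,
  \begin{equation}\label{eq:weak}
    \Int T_{\rho^z}=\Int T_\rho\circ\pi_1\qquad\text{whenever }z\notin\FV(T).
  \end{equation}
\item $\Int{S\{T/x\}}_\rho=\Int S_{\rho[x:=b]}$, where $b=\Int T_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction on $S$. Variables are covered by the hypothesis, sums by
left-additivity, and the two applications by Proposition~\ref{prop:ops}(i). For
$\lambda z.s$, we have $\sigma^z(y)=\rho^z(y)\circ(h\times\Id)$ for all
$y\in\FV(s)$, so
$\lam(\Int s_{\sigma^z})=\lam(\Int s_{\rho^z}\circ(h\times\Id))
 =\lam(\Int s_{\rho^z})\circ h$.

(ii) By induction on $S$. Every case but abstraction is immediate from
Definition~\ref{def:int}. For $\lambda z.s$ with $z\notin\{x\}\cup\FV(T)$,
equation (\ref{eq:weak}) gives $\rho^z[x:=\Int T_{\rho^z}]=(\rho[x:=b])^z$. Use
the induction hypothesis at $\rho^z$ and apply $\lam$.
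\end{proof}

\begin{theorem}[Differential Substitution along a Vector Field]\label{thm:diff}
Let $\rho$ be an environment on $X$ and $\xi$ a vector field on $X$ such that
\begin{equation}\label{eq:hyp}
  \partial_\xi\rho(x)=\Int T_\rho\qquad\text{and}\qquad
  \partial_\xi\rho(y)=0\ \text{ for all }y\neq x.
\end{equation}
Then $\partial_\xi\Int S_\rho=\Int{\dsub SxT}_\rho$ for every term $S$.
\end{theorem}

\begin{proof}
By induction on $S$, for all $X$, $\rho$ and $\xi$ at once.
\begin{itemize}
\item For a variable the claim is (\ref{eq:hyp}). Both sides preserve finite sums
  in $S$.
\item For $sV$ and $\Der su$, expand the left side by
  Proposition~\ref{prop:ops}(ii) and (iii), respectively. The induction
  hypothesis turns the result into the interpretation of the corresponding row
  of Definition~\ref{def:subst}.
\item For $\lambda z.s$ with $z\notin\{x\}\cup\FV(T)$, we have
  $\partial_{\xi,0}\rho^z(z)=\partial_{\xi,0}\pi_2=0$. For $y\neq z$,
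  Lemma~\ref{lem:rules}(i) gives
  $\partial_{\xi,0}\rho^z(y)=(\partial_\xi\rho(y))\circ\pi_1$. This is $0$ if
  $y\neq x$, and is $\Int T_{\rho^z}$ if $y=x$, by (\ref{eq:weak}). So $\rho^z$
  and the field $\Pair\xi0\circ\pi_1$ satisfy (\ref{eq:hyp}), and
  \[
    \partial_\xi\Int{\lambda z.s}_\rho
    =\lam(\partial_{\xi,0}\Int s_{\rho^z})
    =\lam(\Int{\dsub sxT}_{\rho^z})
    =\Int{\lambda z.\dsub sxT}_\rho.\qedhere
  \]
\end{itemize}
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
For every linear reflexive object $\cU$ in a Cartesian closed differential
category, $\Th(\cU)$ is a differential $\lambda$-theory. It is extensional if
$\cU$ is.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:classic}(i), $\Int S_\rho=\Int S_{\vec x}\circ h$, where
$h:X\to U^{\vec x}$ has components $\rho(x_1),\ldots,\rho(x_n)$. Hence $S=T$
belongs to $\Th(\cU)$ exactly when $\Int S_\rho=\Int T_\rho$ for all environments
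$\rho$ on all objects. This relation is an equivalence, and it is compatible by
the clauses of Definition~\ref{def:int}. It remains to check the axioms.
\begin{itemize}
\item $(\beta)$ Let $b=\Int T_\rho$. By $\fun(\lam(f))=f$ and the two parts of
  Lemma~\ref{lem:classic},
  \[
    \Int{(\lambda x.s)T}_\rho=\Int s_{\rho^x}\circ\Pair\Id b
    =\Int s_{\rho[x:=b]}=\Int{s\{T/x\}}_\rho.
  \]
\item $(\beta_D)$ Let $b=\Int t_\rho$, with $x\notin\FV(t)$. By (\ref{eq:weak}),
  $\partial_{0,b}\rho^x(x)=b\circ\pi_1=\Int t_{\rho^x}$. For $y\neq x$,
  Lemma~\ref{lem:rules}(i) gives
  $\partial_{0,b}\rho^x(y)=(\partial_0\rho(y))\circ\pi_1=0$. So
  Theorem~\ref{thm:diff} applies to $\rho^x$ and the field
  $\Pair0b\circ\pi_1$, and
  \[
    \Int{\Der{(\lambda x.s)}t}_\rho=\lam(\partial_{0,b}\Int s_{\rho^x})
    =\lam(\Int{\dsub sxt}_{\rho^x})=\Int{\lambda x.\dsub sxt}_\rho.
  \]
\item $(\eta)$ Let $a=\Int s_\rho$, with $x\notin\FV(s)$. By (\ref{eq:weak}),
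  $\Int{sx}_{\rho^x}=\fun(a)\circ(\pi_1\times\Id)\circ\Pair\Id{\pi_2}=\fun(a)$.
  Thus $\Int{\lambda x.sx}_\rho=\Abs\circ\App\circ a$, which is $a$ when $\cU$
  is extensional.\qedhere
\end{itemize}
\end{proof}

\section{Discussion and Related Works}\label{sec:discussion}

\subsection{Comparison with Earlier Proofs}

The models, the interpretation, the operator $\star$ and the plan of reducing
soundness to two substitution theorems come from \cite{BEM10,Man10}.
Alvarez-Picallo and Ong \cite{AO20} follow the same plan, with identities for
$\star$, in their difference $\lambda$-calculus. What changes here is the
statement proved by induction. The Differential Substitution Theorem of
\cite[Thm.~4.10]{Man10} is the case $\xi=\Pair0b\circ\pi_1$,
$\rho=\rho_{\vec x,x}$ of Theorem~\ref{thm:diff}. That case is not stable under
passing a binder, whereas hypothesis (\ref{eq:hyp}) is. The effect on the
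technical lemmas is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
In \cite{Man10} & Here\\ \hline
Exchange morphism, Lemmas 3.17(iii) and 4.8(ii)
  & no exchange; Lemma~\ref{lem:rules}(v) suffices\\
Rule (D-eval) and Lemma 3.18(i)
  & one chain rule, Lemma~\ref{lem:rules}(ii)\\
Lemma 3.18(iii)
  & one chain rule, Lemma~\ref{lem:rules}(iii)\\
Lemmas 3.14 and 3.18(ii)
  & cases $\xi=0$ and $c=0$ of Lemma~\ref{lem:rules}(iv)
\end{tabular}
\end{center}

\noindent The last row accounts for most of the saving: two separate
second-order calculations, one of them the longest in the appendix of
\cite{Man10}, become instances of Lemma~\ref{lem:schwarz}.

Cockett and Gallagher \cite{CG19} treat the untyped calculus through Turing
categories with canonical codes, and extend the Scott--Koymans theorem to it;
see also Gallagher's thesis \cite{Gal18}. Our use of the maps $\lam$ and $\fun$
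on homsets is close in spirit to canonical codes, but we need neither Turing
structure nor splitting of idempotents. We have not compared our calculations
line by line with those two texts.

The individual tools are known. Environments with values in a homset are
standard in categorical models of the $\lambda$-calculus \cite{Koy82,Bar84}.
Lemma~\ref{lem:schwarz} is the classical commutator formula for vector fields,
written without subtraction. Brackets of vector fields are studied categorically
in \cite{Ros84,CC14}, and the syntactic form of the formula appears in
\cite{ER03} and \cite[Lemma~2.8]{Man10}. That uncurrying commutes with
derivatives is a form of the linearity of $\ev$ in its first argument, a known
equivalent of (D-curry); see \cite[Def.~2.9]{GL20}.

\subsection{The Linearity Hypothesis}

The word ``linear'' does not appear in the statement of
\cite[Thm.~4.11]{Man10}. It is supplied by the standing Convention~4.7 of that
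paper, and it cannot be dropped, as the following example shows.

In the category $\mathbf{MRel}$ of \cite[\S5.1]{Man10}, a morphism $A\to B$ is a
subset of $\mathcal M_f(A)\times B$, where $\mathcal M_f(A)$ is the set of finite
multisets over $A$. Take $U$ countably infinite, $*\in U$, and an injection
$i:\mathcal M_f(U)\times U\to U\setminus\{*\}$. With $p$ ranging over
$\mathcal M_f(U)\times U$, put
\[
  \Abs=\{([p],i(p))\},\qquad
  \App=\{([i(p)],p)\}\cup\{([*,*],([\,],*))\}.
\]
Then $\App\circ\Abs=\Id$. The relation $\Int{xy}_{y,z,x}\star\Int z_{y,z}$
contains $(([\,],[*],[*]),*)$, whereas every element of $\Int{zy}_{y,z,x}$ has an
empty multiset in the position of $x$. Since $\lam$ is injective, the instance
$\Der{(\lambda x.xy)}z=\lambda x.zy$ of $(\beta_D)$ fails.

\begin{thebibliography}{99}

\bibitem{AO20} M.~Alvarez-Picallo and C.-H.~L.~Ong.
The difference $\lambda$-calculus: a language for difference categories.
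arXiv:2011.14476, 2020.

\bibitem{Bar84} H.~P.~Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}.
North-Holland, revised edition, 1984.

\bibitem{BCS09} R.~F.~Blute, J.~R.~B.~Cockett and R.~A.~G.~Seely.
Cartesian differential categories.
\emph{Theory Appl. Categ.} 22:622--672, 2009.

\bibitem{BEM10} A.~Bucciarelli, T.~Ehrhard and G.~Manzonetto.
Categorical models for simply typed resource calculi.
In \emph{MFPS 2010}, \emph{Electron. Notes Theor. Comput. Sci.} 265:213--230, 2010.

\bibitem{CC14} J.~R.~B.~Cockett and G.~S.~H.~Cruttwell.
Differential structure, tangent structure, and SDG.
\emph{Appl. Categ. Structures} 22:331--417, 2014.

\bibitem{CG19} J.~R.~B.~Cockett and J.~D.~Gallagher.
Categorical models of the differential $\lambda$-calculus.
\emph{Math. Structures Comput. Sci.} 29(10), 2019.

\bibitem{ER03} T.~Ehrhard and L.~Regnier.
The differential lambda-calculus.
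\emph{Theoret. Comput. Sci.} 309:1--41, 2003.

\bibitem{Gal18} J.~Gallagher.
\emph{The differential $\lambda$-calculus: syntax and semantics for differential
geometry}. PhD thesis, University of Calgary, 2018.

\bibitem{GL20} R.~Garner and J.-S.~P.~Lemay.
Cartesian differential categories as skew enriched categories.
arXiv:2002.02554, 2020.

\bibitem{Koy82} C.~P.~J.~Koymans.
Models of the lambda calculus.
\emph{Inform. and Control} 52:306--332, 1982.

\bibitem{Man10} G.~Manzonetto.
What is a categorical model of the differential and the resource
$\lambda$-calculi? arXiv:1011.2307, November 2010. Journal version in
\emph{Math. Structures Comput. Sci.} 22(3), 2012. Numbered references are to the
2010 text.

\bibitem{Ros84} J.~Rosick\'y.
Abstract tangent functors. \emph{Diagrammes} 12, 1984.

\end{thebibliography}

\end{document}
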